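\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Cc}{C_c^{\infty}}

\title{A short proof of the $p$-adic theta correspondence for $\Aut(C)\times F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

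\begin{document}

\begin{abstract}
Let $C$ be a quaternion algebra over a $p$-adic field. We give a short proof of the theorem of Karasiewicz and Savin on the irreducibility and injectivity of theta lifts for the dual pair $\Aut(C)\times F_4$ in $E_7$. It rests on a single Fourier coefficient, and uses neither the Fourier--Jacobi functor, nor a classical theta correspondence, nor the known structure of the degenerate principal series of $F_4$. We also recover their multiplicity one theorem for $(F_4,\Spin(9))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ and let $C$ be a quaternion algebra over $F$, split or not. The groups $\sG=\Aut(C)$ and $G=F_4(F)$ form a dual pair in an adjoint group of type $E_7$, whose minimal representation we denote by $\cV$. For $\tau\in\Irr(\sG)$, write the largest $\tau$-isotypic quotient of $\cV$ as $\tau\otimes\Theta(\tau)$, and let $\theta(\tau)$ be the cosocle of $\Theta(\tau)$. Define $\Theta(\sigma)$ for $\sigma\in\Irr(G)$ in the same way.

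Call $\tau$ \emph{exceptional} if $\sG=\PGL_2(F)$ and $\tau$ is the irreducible principal series attached to $|\cdot|^{5/2}$ or $|\cdot|^{11/2}$. These two representations are not tempered. Our purpose is to give a simpler proof of the following result of Karasiewicz and Savin \cite[Theorem 1.1]{KS}.

\begin{theorem}\label{main}
Let $\tau,\tau'\in\Irr(\sG)$.
\begin{enumerate}
\item $\Theta(\tau)$ is nonzero and has finite length.
\item $\Theta(\tau)$ is irreducible if $\tau$ is not exceptional, in particular if $\tau$ is tempered.
\item If $\theta(\tau)\cong\theta(\tau')$, then $\tau\cong\tau'$.
\end{enumerate}
\end{theorem}

The method also yields their result in the other direction \cite[\S7]{KS} and its application to periods \cite[Theorem 1.3]{KS}.

\begin{theorem}\label{reverse}
For $\sigma\in\Irr(G)$, the representation $\Theta(\sigma)$ is zero or irreducible.
\end{theorem}

\begin{theorem}\label{period}
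For $\sigma\in\Irr(G)$ we have $\dim\Hom_{\Spin(9)}(\tilde\sigma,\mathbb C)\le 1$. Equality holds exactly when $\sigma$ is a quotient of $\Theta(\tau)$ for a generic $\tau\in\Irr(\PGL_2(F))$.
\end{theorem}

The proof in \cite{KS} is the only earlier one we know. For supercuspidal $\tau$ it passes through the Fourier--Jacobi functor to the pair $\mathrm O(3)\times\widetilde{\mathrm{Sp}}(6)$. This leaves two possible nontrivial constituents, and further calculations exclude one of them and the trivial representation. For the remaining $\tau$ it uses the composition series of degenerate principal series found by Choi and Jantzen \cite{CJ}. Theorem \ref{reverse} requires, in addition, a dual pair in $E_6$ and explicit Hecke algebra modules of Lusztig. None of this is needed here. For later work on the real case and on a related $p$-adic pair, see \cite{S26,W26}.

We keep one tool from \cite{KS}: an exact functor $D$, the Fourier coefficient for a rank $3$ character of the Heisenberg group in $F_4$, which satisfies $D(\Theta(\tau))\cong\tau$. Irreducibility follows once $D$ kills no nonzero submodule or quotient of $\Theta(\tau)$, and there are two short reasons for this.
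\begin{itemize}
\item $D$ kills no nonzero $G$-submodule of $\cV$, because bases are dense among triples of vectors in a three-dimensional space. Together with unitarity, this settles the supercuspidal case.
\item $D$ kills no nonzero submodule of a degenerate principal series with parameter of real part $>-3/2$. This takes three simple reflections, and settles the other cases.
\end{itemize}

The facts about $\cV$ that we quote are its unitarity and two filtrations, due to Savin, Magaard--Savin and Gan--Savin. They are also the starting point of \cite{KS}. No result of \cite{KS} is assumed, but Propositions \ref{regular} and \ref{jacquet}, the first case in the proof of Theorem \ref{reverse}, and Section \ref{spin} follow that paper, which builds on \cite{S94,Ho}. Our use of unitarity is in the spirit of the stable range \cite{Li}, and Lemma \ref{whittaker} is an elementary instance of a principle of M{\oe}glin and Waldspurger \cite{MW}. Moving exponents by reflections is a standard Jacquet module technique, as in \cite{CJ}. For other uses of homology and of the Bernstein center in theta correspondences, see \cite{APS} and \cite{MT}. We do not revisit two refinements in \cite{KS} on which the three theorems do not depend: the description of supercuspidal lifts as Langlands quotients, and the explicit cosocles of the two exceptional lifts.

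Section \ref{notation} fixes notation. Section \ref{JMI} studies $D$, and Section \ref{cusp} lifts supercuspidal representations. Sections \ref{JMII} and \ref{PS} treat principal series and finish the proof of Theorem \ref{main}. Theorems \ref{reverse} and \ref{period} are proved in Sections \ref{back} and \ref{spin}.

\section{Notation}\label{notation}

\subsection{Representations}
Let $\mathcal O$, $\varpi$, $k$ be the ring of integers, a uniformizer and the residue field of $F$. Put $q=\#k$ and $\nu=|\cdot|$, and fix a nontrivial character $\psi$ of $F$. For a character $\chi$ of $F^\times$, define $\RE\chi$ by $|\chi|=\nu^{\RE\chi}$. Representations are smooth. Parabolic induction $i$ and Jacquet functors $r$ are normalized.

We use the following facts from \cite{BZ} without comment. Twisted coinvariants for a unipotent group are exact. A nonzero representation of an abelian unipotent group $A$ has nonzero coinvariants for some character, and $A$ acts trivially if only the trivial character occurs. If $A$ acts on $\Cc(X)$ by multiplication through a continuous map $X\to\widehat A$, then restriction identifies the coinvariants for a character with $\Cc$ of its fiber.

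The Bernstein center $\mathfrak Z$ of $G$ acts functorially on all representations of $G$. We need two of its properties \cite{BD}.
\begin{itemize}
\item[(Z1)] If $E$ is finitely generated and $K$ is open and compact, then $E^K$ is a finitely generated $\mathfrak Z$-module.
\item[(Z2)] A Weyl-invariant regular function on the unramified characters of a split maximal torus defines an element of $\mathfrak Z$. It acts on unramified principal series by the values of the function, and on ramified principal series by $0$.
\end{itemize}

\subsection{The group $F_4$}
Let $B=TU$ be a Borel subgroup of $G$ and $W$ the Weyl group. The long roots are $\pm e_i\pm e_j$, and the short roots are $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. The simple roots are
\[
\alpha_1=e_2-e_3,\quad \alpha_2=e_3-e_4,\quad \alpha_3=e_4,\quad \alpha_4=\tfrac12(e_1-e_2-e_3-e_4).
\]
The Levi subgroup attached to one simple root is $\GL_2\times\GL_1^2$. The standard parabolic $P_{13}$ attached to $\{\alpha_1,\alpha_3\}$ has Levi $\GL_2\times\GL_2$. Let $\psi_{13}$ be a character of $U$ that is nontrivial on the root groups of $\alpha_1$ and $\alpha_3$, and trivial on all the others.

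Let $Q$ be the standard parabolic attached to $\{\alpha_1,\alpha_2,\alpha_3\}$. The fundamental weight $\omega_4=e_1$ is a character of $Q$, and $\delta_Q=|\omega_4|^{11}$. Put
\[
I_Q(\chi)=i_Q^G(\chi\circ\omega_4).
\]
This representation has finite length, and its contragredient is $I_Q(\chi^{-1})$.

\subsection{The Heisenberg parabolic}\label{heis}
We recall the usual coordinates; see \cite[Chapters 4 and 5]{P}. Let $J_C$ be the space of Hermitian $3\times3$ matrices over $C$, with cubic norm $\det$, adjoint $b\mapsto b^\#$ and trace pairing $\langle\,,\rangle$. Let $C^0$ be the trace zero part of $C$, so that $\sG=\mathrm{SO}(C^0)$. Then $J_C$ is the direct sum of the symmetric matrices $J_F$ and the space of matrices
\[
J(x)=\begin{pmatrix}0&x_3&-x_2\\-x_3&0&x_1\\x_2&-x_1&0\end{pmatrix},\qquad x=(x_1,x_2,x_3)\in(C^0)^3 .
\]

Let $\mathcal M\mathcal N$ be the Heisenberg parabolic of $E_7$ which contains $\sG$ in $\mathcal M$ and meets $G$ in its Heisenberg parabolic $MN$. The groups $\mathcal N$ and $N$ have the same center $Z$. The characters $\psi_w$ of $\mathcal N$ are indexed by
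\[
w=(a,b,c,d)\in\WW_C=F\oplus J_C\oplus J_C\oplus F,
\]
and those of $N$ by the analogous space $\WW_F$. Restriction of characters is the $M$-equivariant projection $\mathrm{pr}:\WW_C\to\WW_F$ that applies $\frac12\Tr$ to matrix entries. The group $\sG$ acts entrywise.

The space $\WW_F$ is an absolutely irreducible module for $M\cong\mathrm{GSp}_6(F)$, and $M$ preserves the quartic form
\[
\Delta(a,b,c,d)=(ad-\langle b,c\rangle)^2+4a\det c+4d\det b-4\langle b^\#,c^\#\rangle
\]
up to scalars. The group $M$ contains the scalar maps of $\WW_C$ and, for $y\in J_F$ and $h\in\GL_3(F)$, elements
\begin{align*}
n(y)&:(a,b,c,d)\mapsto(a,\ b+ay,\ *,\ *),\\
m(h)&:(a,b,c,d)\mapsto(a,\ \det(h)\,h^{-\top}bh^{-1},\ hch^{\top},\ \det(h)\,d).
\end{align*}
Here $n(y)$ is unipotent and fixes $\Delta$ and $(0,0,0,1)$. The element $m(h)$ sends $b=J(x)$ to $J(xh^\top)$.

The coordinates on $\WW_F$ correspond to the roots of $N/Z$, the short roots giving the off-diagonal entries of $b$ and $c$. The coordinate $a$ belongs to a long root group $Z'$, and the entries of $c$ belong to the roots orthogonal to that of $Z'$. Since $W$ is transitive on pairs of long roots at angle $\pi/3$, we may choose $B$ so that $Z$ and $Z'$ are the root groups of $e_2+e_4$ and $\alpha_1$. Then $\alpha_3$ is a root of $N/Z$, and it corresponds to an off-diagonal entry of $c$.

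\subsection{Theta lifts}
For any representation $\pi$ of $\sG$ put
\[
\Theta(\pi)=(\cV\otimes\pi)_{\sG}.
\]
This is a right exact functor. It agrees with the earlier definition on $\Irr(\sG)$, since every irreducible representation of $\sG$ is self-dual.

\section{Jacquet modules I}\label{JMI}

Let $\Omega\subset\WW_C$ be the minimal nonzero $\mathcal M$-orbit. Its points with $a=1$ are \cite[Proposition 8.1]{GS22}
\[
w_b=(1,b,b^\#,\det b),\qquad b\in J_C.
\]

\begin{theorem}[{\cite[Theorem 6.1]{MS}, \cite[\S\S11--12]{GS05}}]\label{filtI}
The representation $\cV$ is irreducible, infinite-dimensional and unitarizable. The kernel of $\cV_Z\to\cV_{\mathcal N}$ is $\Cc(\Omega)$, with the action
\[
(nf)(w)=\psi_w(n)f(w),\qquad (mf)(w)=\delta(m)f(m^{-1}w)
\]
of $n\in\mathcal N$ and $m\in\mathcal M$, where $\delta$ is a positive character.
\end{theorem}

The matrix $J(x)^\#$ has entries $x_jx_i$, and $\det J(x)=\Tr(x_1x_2x_3)$. Hence
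\begin{equation}\label{gram}
\mathrm{pr}(w_{J(x)})=\big(1,\ 0,\ (\tfrac12\Tr(x_ix_j))_{i,j},\ \Tr(x_1x_2x_3)\big).
\end{equation}
The last entry is a nonzero alternating trilinear form on $C^0$, so it is nonzero exactly when $x$ is a basis. Fix a basis $x^\circ$, let $\xi=\mathrm{pr}(w_{J(x^\circ)})$, and define the exact functor
\[
D(\sigma)=\sigma_{N,\psi_\xi}.
\]
Its values are representations of $S=\{m(h):m(h)\xi=\xi\}$. The group $\GL_3(F)$ is transitive on bases, and $n(y)w_b=w_{b+y}$. Therefore
\begin{equation}\label{orbit}
\mathrm{pr}(w_b)\in M\xi\quad\text{whenever } b=y+J(x) \text{ with } y\in J_F \text{ and $x$ a basis of } C^0.
\end{equation}

\begin{proposition}\label{regular}
There is an isomorphism $S\cong\sG$ under which $D(\cV)$ is the two-sided regular representation $\Cc(\sG)$. Consequently $D(\Theta(\pi))\cong\pi$ for every representation $\pi$ of $\sG$.
\end{proposition}

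\begin{proof}
By Theorem \ref{filtI}, $D(\cV)=\Cc(\Omega\cap\mathrm{pr}^{-1}(\xi))$. By \eqref{gram}, this fiber is the set of bases with the same Gram matrix and volume as $x^\circ$. The groups $\sG=\mathrm{SO}(C^0)$ and $S$ act simply transitively on it, and their actions commute. This identifies $S$ with $\sG$, a group with no nontrivial positive character. Finally, $D(\Theta(\pi))=(\Cc(\sG)\otimes\pi)_\sG\cong\pi$.
\end{proof}

\begin{lemma}\label{nosub}
If $E$ is a $G$-submodule of $\cV$ and $D(E)=0$, then $E=0$.
\end{lemma}

\begin{proof}
Let $A=ZZ'\cong F^2$, and let $\eta$ be the character of $A$ that is trivial on $Z$ and given by $a=1$ on $Z'$. By Theorem \ref{filtI},
\[
E_{A,\eta}\subset\cV_{A,\eta}=\Cc(\{w_b\})=\Cc(J_C).
\]
Evaluation at $b$ factors through the coinvariants for the character $\mathrm{pr}(w_b)$ of $N$. Since $D(E)=0$, every function in $E_{A,\eta}$ vanishes at all points $b$ as in \eqref{orbit}. These points are dense in $J_C$, so $E_{A,\eta}=0$.

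The $\mathrm{SL}_2\subset G$ of the long root $(e_2+e_4)-\alpha_1$ acts on $A$ by the standard representation. It is thus transitive on the nontrivial characters of $A$. Hence $A$ acts trivially on $E$. But the matrix coefficients of $\cV$ vanish at infinity, by the theorem of Howe and Moore \cite{HM}, so the noncompact group $A$ fixes no nonzero vector.
\end{proof}

The next lemma allows us to test $D$ on an ordinary Jacquet module.

\begin{lemma}\label{whittaker}
If $\sigma$ is a $G$-subquotient of $\cV$ and $\sigma_{U,\psi_{13}}\ne0$, then $D(\sigma)\ne0$.
\end{lemma}

\begin{proof}
The character $\psi_{13}$ is trivial on $Z$, and $N/Z$ is abelian. So the restriction of $\psi_{13}$ to $N\cap U$ extends to a character $\psi_w$ of $N$ with $\sigma_{N,\psi_w}\neq0$. The coordinates $w_\gamma$ of $w$ are nonzero for $\gamma=\alpha_1,\alpha_3$, and zero for the other positive roots. We show that $w\in M\xi$.

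Combining a scalar with an element of $T$, we can multiply each $w_\gamma$ by $t^{1-\mathrm{ht}(\gamma)}$. As $t\to0$ the coordinates at negative roots tend to $0$. The limit is $(a,0,c,0)$, where $a\ne0$ and $c$ has exactly one pair of nonzero entries, off the diagonal. At this point the gradient of $\Delta$ in $c$ is $4ac^\#\ne0$. The condition $d\Delta\ne0$ is open and $M$-invariant, so $d\Delta_w\neq0$.

Since $\WW_F$ is irreducible, the regular functions $m\mapsto a(mw)$ and $m\mapsto(\partial\Delta/\partial d)(mw)$ on the connected group $M$ are both nonzero. Choose $m\in M$ where neither vanishes. Scaling and applying some $n(y)$ preserves both conditions, and brings $mw$ to the form $w'=(1,0,c',d')$. There $\partial\Delta/\partial d=2d'$, so $d'\ne0$.

As $\cV_{N,\psi_{w'}}\ne0$, Theorem \ref{filtI} shows that $w'=\mathrm{pr}(w_{J(x)})$ for some $x$. By \eqref{gram}, $x$ is a basis. By \eqref{orbit}, $w'\in M\xi$.
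\end{proof}

\section{Lifting supercuspidal representations}\label{cusp}

If $C$ is a division algebra, then $\sG$ is compact and this section covers all of $\Irr(\sG)$.

\begin{theorem}\label{sc}
If $\tau\in\Irr(\sG)$ is supercuspidal, then $\Theta(\tau)$ is irreducible.
\end{theorem}

\begin{proof}
Supercuspidal representations split off, so $\tau\otimes\Theta(\tau)$ is a direct summand of $\cV$. Thus $\Theta(\tau)$ has an invariant inner product, and by Lemma \ref{nosub} the functor $D$ kills none of its nonzero submodules. Also $D(\Theta(\tau))\cong\tau$ is irreducible, so $\Theta(\tau)\ne0$.

By Schur's lemma, each $z\in\mathfrak Z$ acts on $D(\Theta(\tau))$ by a scalar $c_z$. The image of $z-c_z$ in $\Theta(\tau)$ is killed by $D$, so it is zero. Hence $\mathfrak Z$ acts on $\Theta(\tau)$ by scalars.

Let $E$ be the submodule generated by a nonzero vector. By (Z1) it is admissible, so $\Theta(\tau)=E\oplus E^\perp$. Since $D(E)\ne0$ and $\tau$ is irreducible, $D(E^\perp)=0$. Therefore $E^\perp=0$.
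\end{proof}

\section{Jacquet modules II}\label{JMII}

In this section and the next, $C$ is split and $\sG=\PGL_2(F)$. Let $\sT\sU$ be a Borel subgroup, and identify $\sT$ with $F^\times$ by its action on $\sU$. Write $I(\chi)$ for the principal series and $r$ for the Jacquet functor.

The Lie algebra of $E_7$ is $\mathfrak{sl}_2\oplus\mathfrak f_4\oplus(C^0\otimes V_{26})$. So $\sT$ acts on it with weights $0,\pm1$, and the weight $1$ space is the Lie algebra of a $27$-dimensional abelian unipotent radical $\mathcal U\supset\sU$. The subalgebra $\mathfrak{sl}_2$ makes $\mathcal U$ into the exceptional Jordan algebra $J$, with $\sU=F\cdot1$ and $G=\Aut(J)$; see \cite{KoS}. Let $\Sigma\subset J$ be the set of elements of rank one, and $\Sigma_a$ the subset of those of trace $a$.

\begin{theorem}[{\cite[Theorem 6.5]{S94}, \cite[Theorem 1.1]{MS}}]\label{filtII}
The kernel of $\cV\to\cV_{\mathcal U}$ is $\Cc(\Sigma)$, with the action
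\[
(uf)(v)=\psi(\langle u,v\rangle)f(v),\qquad ((t,g)f)(v)=|t|^6f(tg^{-1}v)
\]
of $u\in\mathcal U$ and $(t,g)\in\sT\times G$. On $\cV_{\mathcal U}$ the group $\sT$ acts semisimply, by the characters $\nu^3$ and $\nu^6$.
\end{theorem}

Taking $\sU$-coinvariants gives an exact sequence of $\sT\times G$-modules
\begin{equation}\label{seq}
0\to\Cc(\Sigma_0)\to r(\cV)\to R\to0 .
\end{equation}
Here $(tf)(v)=|t|^{11/2}f(tv)$ on $\Cc(\Sigma_0)$, and $\sT$ acts semisimply on $R$ by $\nu^{5/2}$ and $\nu^{11/2}$.

The set $\Sigma_0$ is the $G$-orbit of a highest weight vector $v_0$, on which $Q$ acts by $\omega_4$ \cite[(8.6)]{A}. It is therefore a principal $F^\times$-bundle over $G/Q$. Sending $f$ to the function $g\mapsto\int_{F^\times}f(tg^{-1}v_0)|t|^{11/2}\chi(t)\,d^\times t$ gives an isomorphism
\begin{equation}\label{mellin}
(\Cc(\Sigma_0)\otimes\chi)_\sT\cong I_Q(\chi).
\end{equation}
In particular, every $I_Q(\chi)$ is a $G$-subquotient of $\cV$.

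Let $\Theta_1(\pi)=H_1(\sG,\cV\otimes\pi)$, the first smooth homology group. Since $\sG$ acts on a tree with compact open stabilizers, $H_2(\sG,-)=0$. Thus $\Theta_1$ is left exact.

\begin{proposition}\label{jacquet}
If $\chi\ne\nu^{-5/2},\nu^{-11/2}$, then $\Theta(I(\chi))\cong I_Q(\chi)$ and $\Theta_1(I(\chi))=0$.
\end{proposition}

\begin{proof}
By Frobenius reciprocity in homology, $H_i(\sG,\cV\otimes I(\chi))=H_i(\sT,r(\cV)\otimes\chi)$. For $\sT$, the groups $H_1$ and $H_0$ are the kernel and cokernel of $\varpi-1$ on $\mathcal O^\times$-invariants. Both vanish for $R\otimes\chi$, by the hypothesis on $\chi$. For $\Cc(\Sigma_0)\otimes\chi$, the kernel is zero because supports are compact, and the cokernel is given by \eqref{mellin}.
\end{proof}

\section{Lifting from $\PGL_2$ to $F_4$}\label{PS}

\begin{lemma}\label{three}
Let $\sigma$ be an irreducible submodule of $I_Q(\chi)$ with $\RE\chi>-3/2$, or an irreducible quotient of $I_Q(\chi)$ with $\RE\chi<3/2$. Then $D(\sigma)\ne0$.
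\end{lemma}

\begin{proof}
By Lemma \ref{whittaker}, it suffices to show that $r_{P_{13}}(\sigma)$ has a generic subquotient. This property passes to contragredients, by Casselman's duality for Jacquet modules and because $P_{13}$ is conjugate to its opposite. So we may assume that $\sigma$ is a submodule.

Describe a character $\lambda$ of $T$ by the quadruple $(\lambda\circ\alpha_i^\vee)_i$. Then $I_Q(\chi)\subset i_B^G(\lambda_0)$, and three simple reflections give
\[
\begin{array}{rcllll}
\lambda_0&=&(\nu^{-1},&\nu^{-1},&\nu^{-1},&\chi\nu^{9/2}),\\
\lambda_1=s_4\lambda_0&=&(\nu^{-1},&\nu^{-1},&\chi\nu^{7/2},&\chi^{-1}\nu^{-9/2}),\\
\lambda_2=s_3\lambda_1&=&(\nu^{-1},&\chi\nu^{5/2},&\chi^{-1}\nu^{-7/2},&\nu^{-1}),\\
\lambda_3=s_2\lambda_2&=&(\chi\nu^{3/2},&\chi^{-1}\nu^{-5/2},&\chi\nu^{3/2},&\nu^{-1}).
\end{array}
\]
Each reflection is taken at an entry of real part $>1$, so the corresponding principal series of $\GL_2$ is irreducible. By induction in stages, $i_B^G(\lambda_0)\cong i_B^G(\lambda_3)$.

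Frobenius reciprocity now gives a nonzero map from $r_{P_{13}}(\sigma)$ to the principal series of $\GL_2\times\GL_2$ induced from $\lambda_3$. The first and third entries of $\lambda_3$ differ from $\nu^{-1}$, so neither factor has a one-dimensional submodule. Every irreducible submodule of the image is therefore generic.
\end{proof}

\begin{theorem}\label{ps}
If $\tau\in\Irr(\sG)$ is neither supercuspidal nor exceptional, then $\Theta(\tau)$ is irreducible.
\end{theorem}

\begin{proof}
There is a character $\chi$ with $\RE\chi\ge-1/2$ and $\chi\ne\nu^{5/2},\nu^{11/2}$, and there are exact sequences
\[
0\to\tau\to I(\chi)\to\pi\to0,\qquad 0\to\pi\to I(\chi^{-1})\to\tau\to0.
\]
Indeed, if $\tau$ is an irreducible principal series, take $\RE\chi\ge0$ and $\pi=0$. If $\tau$ is a twisted Steinberg representation or a character, take $\RE\chi=1/2$ or $-1/2$, respectively.

Proposition \ref{jacquet} applies to both $\chi$ and $\chi^{-1}$. The second sequence shows that $\Theta(\tau)$ is a quotient of $I_Q(\chi^{-1})$, and that $\Theta_1(\pi)\subset\Theta_1(I(\chi^{-1}))=0$. The first then shows that $\Theta(\tau)$ is a submodule of $I_Q(\chi)$.

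So $\Theta(\tau)$ has finite length, and by Lemma \ref{three} the functor $D$ kills none of its irreducible submodules or quotients. A proper nonzero submodule of $\Theta(\tau)$ would thus give one of $D(\Theta(\tau))\cong\tau$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Theorems \ref{sc} and \ref{ps}. If $\tau=I(\nu^s)$ is exceptional, with $s\in\{5/2,11/2\}$, then $\Theta(\tau)\cong I_Q(\nu^s)$ by Proposition \ref{jacquet}. This completes (1).

For (3), suppose first that one of the two representations, say $\tau$, is not exceptional. Then $\Theta(\tau)=\theta(\tau)$ is a quotient of $\Theta(\tau')$. Applying $D$ shows that $\tau$ is a quotient of $\tau'$. Finally, the two exceptional lifts have different cosocles: the trivial representation is a quotient of $I_Q(\nu^s)$ exactly when $\nu^s=\nu^{11/2}$.
\end{proof}

\section{Lifting from $F_4$ to $\Aut(C)$}\label{back}

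Fix $\sigma\in\Irr(G)$ such that $X=\Theta(\sigma)$ is nonzero. When $C$ is split, put $Y=r(X)$. The image of $\Cc(\Sigma_0)$ under $r(\cV)\twoheadrightarrow Y\otimes\sigma$ has the form $Y_0\otimes\sigma$. By \eqref{seq}, $\sT$ acts semisimply on $Y/Y_0$ through $\nu^{5/2}$ and $\nu^{11/2}$.

\begin{lemma}\label{quot}
The representation $X$ has an irreducible quotient.
\end{lemma}

\begin{proof}
This is clear if $X$ has a supercuspidal subquotient. Otherwise $C$ is split and $Y\ne0$. By Frobenius reciprocity, it suffices to find a one-dimensional quotient of $Y$. There is one if $Y\ne Y_0$, so assume $Y=Y_0$.

Choose a character $\mu$ of $\mathcal O^\times$ whose eigenspace $Y^\mu$ is nonzero, and an open compact $K\subset G$ with $\sigma^K\neq0$. The group $\sT\times K$ has finitely many orbits on $\Sigma_0$. Hence $\Cc(\Sigma_0)^{\mu,K}$ is finitely generated over the group ring of $\varpi^{\mathbb Z}$, and so is its quotient $Y^\mu\otimes\sigma^K$. Thus the direct summand $Y^\mu$ of $Y$ has a one-dimensional quotient.
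\end{proof}

The next two lemmas deal with the exceptional case.

\begin{lemma}\label{free}
If $\chi$ is unramified, then $\dim\Hom_G(I_Q(\chi),\sigma)\le1$.
\end{lemma}

\begin{proof}
Let $K_1$ be the kernel of $G(\mathcal O)\to G(k)$. Then $I_Q(\chi)^{K_1}$ is the permutation representation on $Q(k)\backslash G(k)$. The double cosets of $Q(k)$ correspond to the orbits of the Weyl group of $B_3$ on $We_1$, the set of short roots. This group acts by signed permutations of $e_2,e_3,e_4$. So the double coset of $w\in W$ is determined by the inner product $(we_1,e_1)$, and is stable under inversion. By Gelfand's argument, $I_Q(\chi)^{K_1}$ is multiplicity free.

An irreducible quotient of $I_Q(\chi)$ has an Iwahori-fixed vector \cite[\S2]{Ca}, hence a $K_1$-fixed vector. Therefore $\sigma\oplus\sigma$ is not a quotient of $I_Q(\chi)$.
\end{proof}

\begin{lemma}\label{center}
If $\sigma$ is a quotient of $I_Q(\nu^s)$ with $s>0$, then $\sT$ acts semisimply on $Y_0$ through $\nu^{s}$ and $\nu^{-s}$.
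\end{lemma}

\begin{proof}
By (Z2), the function $\lambda\mapsto\sum_{\gamma\text{ long}}\lambda(\gamma^\vee(\varpi))$ defines an element $z\in\mathfrak Z$. For long roots $\gamma$ we have $\langle\omega_4,\gamma^\vee\rangle\in\{0,\pm1\}$. Evaluating at $\lambda_0$ and using the symmetry $e_1\mapsto-e_1$, we see that for unramified $\chi$ the element $z$ acts on $I_Q(\chi)$ by
\[
\kappa\big(\chi(\varpi)+\chi(\varpi)^{-1}\big)+\kappa',
\]
with constants $\kappa,\kappa'>0$. For ramified $\chi$ it acts by $0$.

Let $t$ be the action of $\varpi\in\sT$, and $\epsilon$ the projection to $\mathcal O^\times$-invariants. Then
\[
z=\epsilon\big(\kappa(t+t^{-1})+\kappa'\big)\quad\text{on }\Cc(\Sigma_0).
\]
Indeed, the two sides agree on every quotient \eqref{mellin}, and these quotients separate functions by Fourier inversion on $F^\times$. On $Y_0\otimes\sigma$, the element $z$ acts by $\kappa(q^s+q^{-s})+\kappa'\ne0$. Hence $\epsilon=1$ and $(t-q^s)(t-q^{-s})=0$ on $Y_0$.
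\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
Let $\tau$ be an irreducible quotient of $X$. Then $\sigma$ is a quotient of $\Theta(\tau)$.

Suppose $D(\sigma)\ne0$, so that $D(\sigma)\cong\tau$. Applying $D$ to $\cV\twoheadrightarrow X\otimes\sigma$ gives a surjection $\Cc(\sG)\twoheadrightarrow X\otimes\tau$. The largest quotient of $\Cc(\sG)$ that is $\tau$-isotypic for $S$ is $\tilde\tau\otimes\tau$. Hence $X$ is irreducible.

Suppose $D(\sigma)=0$. By Theorem \ref{main}(2), every irreducible quotient of $X$ is exceptional. In particular $X$ has no supercuspidal subquotient, and $\tau=I(\nu^s)$ with $s\in\{5/2,11/2\}$. So $\sigma$ is a quotient of $I_Q(\nu^s)$. By Lemma \ref{center}, $Y$ is a sum of generalized eigenspaces for $\nu^{-s}$, $\nu^{5/2}$ and $\nu^{11/2}$. The one for $\nu^{-s}$, call it $Y^-$, lies in $Y_0$ and is a true eigenspace.

Each irreducible subquotient of $X$ has its exponents among these three characters. It is therefore an irreducible principal series, with two mutually inverse exponents, one of which must be $\nu^{-s}$. Thus the length of $X$ is at most $\dim Y^-$. Since $I(\nu^{-s})\cong\tau$,
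\[
(Y^-)^*=\Hom_\sT(Y,\nu^{-s})\cong\Hom_\sG(X,\tau)\cong\Hom_{\sG\times G}(\cV,\tau\otimes\sigma)\cong\Hom_G(I_Q(\nu^s),\sigma).
\]
By Lemma \ref{free}, this space has dimension at most one.
\end{proof}

\section{$\Spin(9)$-distinguished representations}\label{spin}

\begin{proof}[Proof of Theorem \ref{period}]
Take $C$ split. The set $\Sigma_1$ of primitive idempotents of $J$ is a single $G$-orbit, with stabilizer $H=\Spin(9)$ \cite[Corollary 5.8.2, Theorem 7.1.3]{SV}. By Theorem \ref{filtII}, $\cV_{\sU,\psi}\cong\Cc(\Sigma_1)=\Cc(G/H)$. Hence
\[
\Hom_H(\tilde\sigma,\mathbb C)\cong\Hom_G(\Cc(G/H),\sigma)\cong(\Theta(\sigma)_{\sU,\psi})^*.
\]
By Theorem \ref{reverse} and uniqueness of Whittaker functionals, this space has dimension at most one. It is nonzero exactly when $\Theta(\sigma)$ is an irreducible generic representation $\tau$, that is, when $\sigma$ is a quotient of $\Theta(\tau)$ for such a $\tau$.
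\end{proof}

\end{document}
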